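\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Inequalities among products of three minors]{Inequalities among
products of three minors of totally nonnegative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rhoades and Skandera \cite{rs1} gave a combinatorial test that decides whether
a linear combination of products of two complementary minors is nonnegative on
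all totally nonnegative matrices. We show that for three minors the same
question is complete for the universal theory of the reals. We also show that
the cone of valid inequalities has no semidefinite representation once the
matrices have size at least $20$, and that every compact convex semialgebraic
set is a projection of a cross-section of a face of one of the dual cones. The
main tool is an explicit penalty term that reduces an inequality to the case
of block diagonal matrices without increasing the number of factors.
\end{abstract}

\keywords{Totally nonnegative matrix, immanant, determinantal inequality,
existential theory of the reals, spectrahedral shadow.}


\maketitle

\section{Introduction}\label{s:intro}

A real matrix is totally nonnegative if it has no negative minor. The minors of
such a matrix satisfy many further inequalities, beginning with those of
Hadamard, Fischer and Koteljanskii, and Stembridge \cite{st1} proved that its
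irreducible character immanants are nonnegative. It has remained a problem to
describe all immanants that are nonnegative on totally nonnegative matrices.
For an introduction to these matrices, see \cite{fj}.

For products of two minors the problem is solved. Fallat, Gekhtman and Johnson
\cite{fgj} and Skandera \cite{sk1} compared two such products, and Rhoades and
Skandera \cite{rs1} characterized all valid linear inequalities among them.
For more factors there are sufficient conditions, given by the
Kazhdan--Lusztig immanants \cite{rs2} and, for three factors, by the web
immanants of Pylyavskyy \cite{p1}. Skandera \cite{sk2} showed that the
Kazhdan--Lusztig condition is not necessary. For immanants of class functions,
Stembridge's conjecture on monomial immanants \cite{st2} predicts a simplicial
cone; see \cite{mc,p2} for recent progress. As far as we know, no necessary and
sufficient condition has been found for three or more factors.

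In this paper, we settle the problem in the negative. Already for three
factors, recognizing valid inequalities is as hard as deciding arbitrary
universal sentences over $\R$, and the cones of valid inequalities encode all
compact convex semialgebraic sets. Section~\ref{s:main} states the complexity
result, and Section~\ref{s:proof} contains its proof. Section~\ref{s:cone}
gives the geometric results, which do not depend on any hypothesis from
complexity theory. A reduction concerning polynomials on a cube is deferred to
Appendix~\ref{s:appendix}.

\subsection{Background}

Let $X=(x_{ij})$ be an $n\times n$ matrix and let $[n]=\{1,\dots,n\}$. For
$I,J\subseteq[n]$ with $|I|=|J|$, we write $\Delta_{I,J}$ for the minor with
rows $I$ and columns $J$. We put $\Delta_I=\Delta_{I,I}$ and
$\Delta_\emptyset=1$. The matrix is \emph{totally positive} if all its minors
are positive. Such matrices are dense among the totally nonnegative ones, and
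total positivity follows from positivity of the minors with consecutive rows
and consecutive columns \cite{fj}. A polynomial in the $x_{ij}$ is called
\emph{totally nonnegative} if it is nonnegative on every totally nonnegative
matrix.

A \emph{product of $k$ complementary minors} is a polynomial
$\Delta_{I_1,J_1}\cdots\Delta_{I_k,J_k}$, where $[n]$ is the disjoint union of
the $I_a$ and also of the $J_a$. Empty sets are allowed. Let $V_n^k$ be the
real span of these products, and let $\C_n^k\subset V_n^k$ be the cone of its
totally nonnegative elements. Then
$V_n^2\subseteq V_n^3\subseteq\dots\subseteq V_n^n$. The last space consists of
all \emph{immanants}, which are the linear combinations of the monomials
\[ [\pi]=x_{1,\pi(1)}\cdots x_{n,\pi(n)},\qquad \pi\in S_n. \]

\subsection{Temperley--Lieb immanants}

Place points $a_1,\dots,a_n,b_n,\dots,b_1$ around a circle in this order. Given
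$(I,J)$, color $a_i$ black if $i\in I$, color $b_j$ black if $j\notin J$, and
color the remaining points white. A noncrossing perfect matching of the points
is \emph{compatible} with $(I,J)$ if each of its edges joins points of opposite
colors.

\begin{theorem}{\bf \cite{rs1}}\label{t:rs}
There are totally nonnegative immanants $\operatorname{Imm}_\tau$, indexed by
the noncrossing perfect matchings $\tau$, such that
\[ \Delta_{I,J}\,\Delta_{[n]\setminus I,[n]\setminus J}
   =\sum_{\tau\text{ compatible with }(I,J)}\operatorname{Imm}_\tau . \]
A linear combination of the $\operatorname{Imm}_\tau$ is totally nonnegative if
and only if its coefficients are nonnegative.
\end{theorem}

Thus $\C_n^2$ is polyhedral. Moreover, membership in $\C_n^2$ is in
$\mathsf{coNP}$, since a false inequality is refuted by a single matching.

\begin{example}\label{ex:tl}
Let $n=4$. The only matching compatible with $(12,34)$ is
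$\{a_1a_4,a_2a_3,b_1b_4,b_2b_3\}$. It is also compatible with $(12,12)$ and
with $(12,24)$. Hence $\Delta_{12}\Delta_{34}$ and
$\Delta_{12,24}\Delta_{34,13}$ are both at least
$\Delta_{12,34}\Delta_{34,12}$ on totally nonnegative matrices.
\end{example}

\subsection{Real complexity and semidefinite representations}

The class $\exists\R$ consists of the problems that reduce in polynomial time
to deciding whether a system of polynomial equations and inequalities with
integer coefficients has a real solution. The complementary problems form the
class $\forall\R$. We have $\mathsf{NP}\subseteq\exists\R$.

\begin{theorem}{\bf \cite{aam}}\label{t:inv}
It is $\exists\R$-complete to decide whether a system of equations of the forms
$x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$.
\end{theorem}

A \emph{spectrahedral shadow} is a linear image of the solution set of a linear
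matrix inequality. This class of sets contains all polyhedra, and it is closed
under finite intersections, linear images and linear preimages. Scheiderer
\cite{sch} found the first convex semialgebraic sets outside of it. We use a
later example.

\begin{theorem}{\bf \cite{bkt}}\label{t:cop}
The cone of quadratic forms in five variables that are nonnegative on
$[0,\infty)^5$ is not a spectrahedral shadow.
\end{theorem}

\section{Main result}\label{s:main}

We will encode polynomials of the following kind as elements of $V_n^3$.

\begin{definition}
A polynomial $p\in\R[t_1,\dots,t_m]$ is \emph{square-positive} if it has degree
at most $2$ in each variable, and every monomial divisible by the square of a
variable has a nonnegative coefficient in $p$.
\end{definition}

The square of an affine function is square-positive. So are $(t_k-t_it_j)^2$
and $(4t_it_j-1)^2$ for distinct $i,j,k$, and so is any sum of square-positive
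polynomials.

\begin{theorem}\label{t:main}
It is $\forall\R$-complete to decide whether a given integer linear combination
of products of three complementary minors is totally nonnegative.
\end{theorem}
\begin{proof}
A polynomial fails to be totally nonnegative exactly when it is negative at
some totally positive matrix. Total positivity is expressed by $O(n^3)$ minors,
and determinants have division-free arithmetic circuits of polynomial size
\cite{ber}. Hence the problem lies in $\forall\R$.

By Proposition~\ref{p:cube}, it is $\forall\R$-hard to decide whether a
square-positive integer polynomial, with at most three variables in each
monomial, is nonnegative on the unit cube. Proposition~\ref{p:encode} reduces
this question in polynomial time to the one in the statement.
\end{proof}

In particular, false inequalities among products of three minors do not all
have short and efficiently checkable refutations, as they do in
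Theorem~\ref{t:rs}, unless $\mathsf{NP}=\exists\R$.

Each variable $t_j$ will be carried by a $4\times4$ block, by means of the
following elements of $V_4^3$:
\begin{equation}\label{e:duw}
d=\Delta_{14}\,x_{22}\,x_{33},\qquad
u=\Delta_{12}\,x_{34}\,x_{43},\qquad
w=\Delta_{12,34}\,\Delta_{34,12}.
\end{equation}

\begin{lemma}\label{l:gadget}
At a totally positive $4\times4$ matrix, the number $t=(u+w)/d$ satisfies
$0\le t\le1$ and $u/d\ge t^2$. Conversely, for every $t\in[0,1]$ there is a
totally nonnegative matrix $Y(t)$ at which $d=1$, $u+w=t$ and $u=t^2$.
\end{lemma}
\begin{proof}
We have $x_{21}x_{34}\ge x_{24}x_{31}$. Also,
$\alpha\beta-\alpha'\beta'\ge(\alpha-\alpha')(\beta-\beta')$ whenever
$\alpha\ge\alpha'\ge0$ and $\beta\ge\beta'\ge0$. Together with
Example~\ref{ex:tl}, these give
\begin{align*}
[2143]-[4231]
&\ge(x_{12}x_{24})(x_{31}x_{43})-(x_{14}x_{22})(x_{33}x_{41})\\
&\ge\Delta_{12,24}\,\Delta_{34,13}\ \ge\ w.
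\end{align*}
Put $v=x_{12}x_{21}\Delta_{34}$. Expanding the minors and using
Example~\ref{ex:tl} again, we find
\[ uv=\Delta_{12}\Delta_{34}\,[2143]\ge w^2,\qquad
   d-u-v=\Delta_{12}\Delta_{34}+[2143]-[4231]\ge2w. \]
Therefore $d\ge u+w$ and $du\ge(u+2w+v)u\ge(u+w)^2$, which proves the first
statement. For the second, take
\[ Y(t)=\begin{pmatrix}1&0\\1-t&t\\1-t&t\\0&1\end{pmatrix}
        \begin{pmatrix}1&1&1&0\\0&1&1&1\end{pmatrix}
       =\begin{pmatrix}1&1&1&0\\1-t&1&1&t\\1-t&1&1&t\\0&1&1&1\end{pmatrix}. \]
Both factors are totally nonnegative, and $d=1$, $u=t^2$, $w=t(1-t)$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Multiplying copies of \eqref{e:duw} taken from many diagonal blocks would
produce many factors. We merge these factors into three large minors instead.
This changes nothing at a block diagonal matrix, and in this section we bound
the change at a general matrix by an element of $V_n^3$.

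Fix a partition of $[n]$ into consecutive intervals $B_1,\dots,B_b$ of length at
most $4$, called \emph{blocks}. The largest elements of $B_1,\dots,B_{b-1}$ are
the \emph{cuts}. A minor $\Delta_{I,J}$ is \emph{balanced} if
$|I\cap[e]|=|J\cap[e]|$ for every cut $e$. At a block diagonal matrix, a
balanced minor is the product of its parts in the blocks, and every other minor
vanishes.

For $c\in\Z$, let $R_c=\{i\in[n]: i+c\equiv0\bmod 3\}$, and put
\[ D=\Delta_{R_0}\Delta_{R_1}\Delta_{R_2}. \]
For $n=4$ this is the polynomial $d$. Given a cut $e$, let $D_{c,e}$ be the
product of three principal minors obtained from $D$ by exchanging
$R_c\setminus[e]$ and $R_{c+1}\setminus[e]$. Define the \emph{penalty}
\[ \Gamma=\sum_{\text{cuts }e}\ \sum_{c=0}^{2}\,(D-D_{c,e})\ \in V_n^3. \]
It vanishes at block diagonal matrices.

\begin{lemma}\label{l:pair}
Each $D-D_{c,e}$ is totally nonnegative. Suppose that $\Delta_{I,J}$ and
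$\Delta_{I',J'}$ are complementary minors of the principal submatrix indexed by
$R_c\cup R_{c+1}$, and that $|I\cap[e]|\ne|J\cap[e]|$. Then, on totally
nonnegative matrices,
\[ \Delta_{I,J}\,\Delta_{I',J'}\,\Delta_{R_{c+2}}\le D-D_{c,e}. \]
\end{lemma}
\begin{proof}
Apply Theorem~\ref{t:rs} to the submatrix. The elements of $R_c$ and $R_{c+1}$
alternate, so the colors given by $(R_c,R_c)$ alternate around the circle, and
every noncrossing perfect matching is compatible with them. Call an edge
\emph{long} if exactly one of its ends has index at most $e$. The exchange that
defines $D_{c,e}$ reverses the colors of the points of index greater than $e$.
The matchings that remain compatible are those without long edges. Hence
$D-D_{c,e}$ is $\Delta_{R_{c+2}}$ times the sum of the
$\operatorname{Imm}_\tau$ for which $\tau$ has a long edge.

In the coloring given by $(I,J)$, the numbers of black and white points of
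index at most $e$ differ. So every matching compatible with $(I,J)$ has a long
edge.
\end{proof}

Until the end of Lemma~\ref{l:exchange}, all minors are evaluated at a fixed
totally positive matrix $X$.

It is convenient to represent minors by closed walks. The \emph{positions} are
the integers $-n,\dots,n$, with $-n$ and $n$ identified. A \emph{walk} is an
integer function $g$ on the positions such that $g(i)\equiv i\bmod2$ and
$|g(i)-g(i-1)|=1$. The formulas
\begin{equation}\label{e:walk}
g(-i)=g(0)+2|I\cap[i]|-i,\qquad g(i)=g(0)+2|J\cap[i]|-i,
\end{equation}
for $0\le i\le n$, identify pairs $(I,J)$ with walks up to the addition of an
even constant. We write $\Delta(g)=\Delta_{I,J}$ and
$\varphi(g)=\log\Delta(g)$. Step $i$ of a walk goes from position $i-1$ to
position $i$. Under the usual embedding of matrices in the Grassmannian
\cite[Section 3]{post}, there is an $n\times2n$ matrix with columns indexed by
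the steps, such that $\Delta(g)$ is its maximal minor on the up-steps of $g$.

The pointwise maximum $g\vee h$ and minimum $g\wedge h$ of two walks are walks.
The next lemma and the first assertion of Lemma~\ref{l:bound} are known
consequences of Skandera's inequalities \cite{sk1}; see \cite{fp}. We prove
them in the form that we need.

\begin{lemma}\label{l:super}
For all walks $g$ and $h$, we have
$\varphi(g)+\varphi(h)\le\varphi(g\vee h)+\varphi(g\wedge h)$.
\end{lemma}
\begin{proof}
Suppose first that $g$ and $h$ are obtained from $g\wedge h$ by adding $2$ at
distinct local minima $i$ and $j$. The four walks agree outside the steps
$i,i+1,j,j+1$, which are distinct and in cyclic order. Among these steps, the
up-steps of $g\vee h$ are $i,j$, and those of $g\wedge h$ are $i+1,j+1$. The
three-term Pl\"ucker relation therefore expresses
$\Delta(g\vee h)\Delta(g\wedge h)$ as $\Delta(g)\Delta(h)$ plus a positive term.

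If $f\le f'$ are distinct walks, then a position that minimizes $f$ among those
where $f<f'$ is a local minimum of $f$. So in general there are chains of walks
$(g_k)$ from $g\wedge h$ to $g$ and $(h_l)$ from $g\wedge h$ to $h$ that raise
one position at a time. Add the inequalities of the first case over all unit
squares of the grid $(g_k\vee h_l)$.
\end{proof}

An \emph{$r$-fold product} is a product of $3r$ minors, some possibly empty, in
which every row index and every column index occurs exactly $r$ times.

\begin{lemma}\label{l:bound}
Every $r$-fold product is at most $D^r$. If one of its factors is not balanced,
then it is at most $D^{r-1}\Gamma$.
\end{lemma}
\begin{proof}
For $c\in\Z$, the walk $\sigma_c(i)=2\lfloor(|i|+c)/3\rfloor-|i|$ represents
$\Delta_{R_c}$. We have $\sigma_{c+3}=\sigma_c+2$ and
\[ \sigma_{c+1}=\sigma_c+2\cdot\one_{T_c},\qquad
   T_c=\{i:|i|+c\equiv2\bmod3\}. \]
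No two positions of $T_c$ are adjacent, so $\sigma_c+2\cdot\one_A$ is a walk for
every $A\subseteq T_c$. Put
\[ \psi_c(A)=\varphi(\sigma_c+2\cdot\one_A)-\varphi(\sigma_c). \]
This function depends only on $c$ modulo $3$. It vanishes at $\emptyset$, and it
is supermodular by Lemma~\ref{l:super}.

We cut each walk $g\ge\sigma_0$ into the \emph{layers}
\[ A_c(g)=\{i\in T_c:g(i)>\sigma_c(i)\},\qquad c\ge0. \]
A position $i$ lies in exactly $(g(i)-\sigma_0(i))/2$ of them. The walks
$g\wedge\sigma_{c+1}$ and $\sigma_c$ have minimum $g\wedge\sigma_c$ and maximum
$\sigma_c+2\cdot\one_{A_c(g)}$. Hence
$\varphi(g\wedge\sigma_{c+1})-\varphi(g\wedge\sigma_c)\le\psi_c(A_c(g))$, and
summing over $c$ gives
\begin{equation}\label{e:layers}
\varphi(g)\le\varphi(\sigma_0)+\sum_{c\ge0}\psi_c(A_c(g)).
\end{equation}

Represent the factors of the given product by walks
$g_1,\dots,g_{3r}\ge\sigma_0$. By \eqref{e:walk}, there is an integer $M$ with
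$\sum_k g_k(i)=2M-r|i|$ for all $i$. For $c\in\{0,1,2\}$, let $\mathcal A_c$ be
the multiset of all layers of these walks whose index is congruent to $c$
modulo $3$. It covers each position $i\in T_c$ exactly
\[ \kappa_c=\tfrac12\bigl(2M-r|i|-3r\sigma_0(i)\bigr)=M+(2-c)r \]
times.

Replacing two incomparable sets by their union and intersection preserves the
covering numbers and does not decrease the sum of the values of $\psi_c$. It
increases the sum of the squares of the cardinalities, so repeating it leads to
a chain. The nonempty members of a chain are determined by its covering
numbers. Therefore
\begin{equation}\label{e:uncross}
\sum_{A'\in\mathcal A_c}\psi_c(A')\le\kappa_c\,\psi_c(T_c).
\end{equation}
Since $\psi_c(T_c)=\varphi(\sigma_{c+1})-\varphi(\sigma_c)$, we have
\[ 3r\varphi(\sigma_0)+\sum_{c=0}^2\kappa_c\,\psi_c(T_c)
   =r\bigl(\varphi(\sigma_0)+\varphi(\sigma_1)+\varphi(\sigma_2)\bigr)
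   =r\log D. \]
With \eqref{e:layers}, this proves the first assertion.

Now suppose that $g_k(e)\ne g_k(-e)$ for some $k$ and some cut $e$. Then some
layer of $g_k$, say $A\in\mathcal A_c$, contains exactly one of $e$ and $-e$.
Set $A$ aside and apply the replacements to the other members of
$\mathcal A_c$. The resulting chain consists of $T_c\setminus A$, of
$\kappa_c-1$ copies of $T_c$, and of empty sets. So for this $c$ we may add
$\psi_c(A)+\psi_c(T_c\setminus A)-\psi_c(T_c)$ to the right side of
\eqref{e:uncross}. It follows that the product is at most
\[ D^{r-1}\,\Delta(\sigma_c+2\cdot\one_A)\,
   \Delta(\sigma_c+2\cdot\one_{T_c\setminus A})\,\Delta_{R_{c+2}}. \]
The two walks displayed here have sum $\sigma_c+\sigma_{c+1}$, so they represent
complementary minors of the principal submatrix indexed by $R_c\cup R_{c+1}$.
Each takes different values at $e$ and $-e$. Lemma~\ref{l:pair} now gives the
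second assertion.
\end{proof}

\begin{lemma}\label{l:exchange}
Suppose that two balanced factors of an $r$-fold product exchange their rows
and columns in one block $B$. Then the value of the product changes by at most
$n^4D^{r-1}\Gamma$.
\end{lemma}
\begin{proof}
Let $U$ and $U'$ be the sets of up-steps of the two factors, and write
$\Delta(U)$ and $\Delta(U')$ for the factors themselves. Let $S$ be the set of
$2|B|$ steps that record the rows and columns in $B$. A minor $\Delta_{I,J}$ has
$|B|-|I\cap B|+|J\cap B|$ up-steps in $S$, so $|U\cap S|=|U'\cap S|=|B|$.
Sylvester's identity \cite[Section 8.1]{ful} gives
\[ \Delta(U)\Delta(U')=\sum_{W\subseteq U',\ |W|=|B|}
   \pm\,\Delta\bigl((U\setminus S)\cup W\bigr)\,
        \Delta\bigl((U'\setminus W)\cup(U\cap S)\bigr), \]
where terms with a repeated step are omitted. The term with $W=U'\cap S$ is the
exchanged product. In every other term, the first minor has fewer than $|B|$
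up-steps in $S$, and so is not balanced. Evaluating at a generic block diagonal
matrix shows that the exchanged product has the sign $+$.

After multiplication by the remaining $3r-2$ factors, each of the other terms
is an $r$-fold product up to sign. There are at most $n^4$ of them, and
Lemma~\ref{l:bound} applies to each.
\end{proof}

A \emph{state} of a block is an ordered triple of complementary minors of that
block, indexed by $0,1,2$. We write $s(Y)$ for the product of the three minors
of a state $s$ at a matrix $Y$. The \emph{ground state} $o_j$ of $B_j$ consists
of the principal minors on $R_0\cap B_j$, $R_1\cap B_j$ and $R_2\cap B_j$.

Given a sequence of states $\mathbf s=(s_1,\dots,s_b)$, let $P_{\mathbf s}$ be
the product of three complementary minors whose $k$th factor uses the rows and
columns of the $k$th minors of all the $s_j$. These factors are balanced. If all
the states are ground states, then $P_{\mathbf s}=D$. For a linear combination
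$f=\sum c_{\mathbf s}P_{\mathbf s}$, given with its coefficients, put
$\|f\|=\sum|c_{\mathbf s}|$.

\begin{proposition}\label{p:transfer}
Let $f=\sum c_{\mathbf s}P_{\mathbf s}$ and $M\ge6n^5\|f\|$. Then $f+M\Gamma$ is
totally nonnegative if and only if $f$ is nonnegative at all block diagonal
totally nonnegative matrices.
\end{proposition}
\begin{proof}
The condition is necessary because $\Gamma$ vanishes at block diagonal matrices.
For the converse, fix a totally positive matrix $X$.

Given a minor $\mu=(I,J)$ of the block $B_j$, write
\[ \langle\mu,c\rangle=
   \Delta_{I\cup(R_c\setminus B_j),\,J\cup(R_c\setminus B_j)}(X). \]
Let $Y_j$ be the Schur complement of the principal submatrix on
$R_0\setminus B_j$ in the principal submatrix on $R_0\cup B_j$. Since $B_j$ is
an interval, the minor $\mu$ of $Y_j$ equals
$\langle\mu,0\rangle/\Delta_{R_0\setminus B_j}(X)$. Thus $Y_j$ is totally
positive. For a state $s$ of $B_j$, put $\rho_j(s)=s(Y_j)/o_j(Y_j)$. By
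Lemma~\ref{l:bound} applied to $Y_j$, we have $0<\rho_j(s)\le1$. Let
$\epsilon=n^4\Gamma/D$. We claim that
\begin{equation}\label{e:factor}
\Bigl|\frac{P_{\mathbf s}}{D}-\prod_{j=1}^b\rho_j(s_j)\Bigr|\le6b\epsilon .
\end{equation}
Both terms on the left lie in $[0,1]$, so we may assume that $\epsilon\le1/6$.

Fix $j$, and write $o_j=(o^0,o^1,o^2)$ and $s_j=(s^0,s^1,s^2)$. Consider the
$3$-fold product
\[ N=\prod_{k=0}^2\prod_{c=0}^2\langle o^k,c\rangle . \]
It is obtained from $D^3=\prod_c\langle o^c,c\rangle^3$ by three exchanges in
$B_j$, one for each pair $k<c$. Lemma~\ref{l:exchange} gives
$N\ge(1-3\epsilon)D^3\ge D^3/2$.

Let $\mathbf s'$ be obtained from $\mathbf s$ by replacing $s_j$ with $o_j$. In
the $4$-fold product $P_{\mathbf s}N$, make an exchange in $B_j$ between the
$k$th factor of $P_{\mathbf s}$ and $\langle o^k,0\rangle$, for $k=0,1,2$. This
turns $P_{\mathbf s}$ into $P_{\mathbf s'}$, and turns each
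$\langle o^k,0\rangle$ into $\langle s^k,0\rangle$. The result is
$P_{\mathbf s'}N\rho_j(s_j)$. By Lemma~\ref{l:exchange},
\[ \Bigl|\frac{P_{\mathbf s}}{D}-\rho_j(s_j)\frac{P_{\mathbf s'}}{D}\Bigr|
   \le\frac{3\epsilon D^4}{DN}\le6\epsilon . \]
Resetting the blocks one at a time, and using $\rho_j(s_j)\le1$, we obtain
\eqref{e:factor}.

Since $b\le n$, it follows that
\[ f(X)\ge\frac{D(X)}{\prod_j o_j(Y_j)}\,f(Y_1\oplus\dots\oplus Y_b)
          -6n^5\|f\|\,\Gamma(X). \]
The first term is nonnegative by hypothesis. So $f+M\Gamma$ is nonnegative at
totally positive matrices, and these are dense.
\end{proof}

We now choose the blocks. Given $n\ge4m$, let $B_1,\dots,B_m$ have length $4$,
and let any remaining blocks have length $1$. Regard $u$ and $w$ as states, with
their factors ordered as in \eqref{e:duw} and an empty third factor for $w$.

Define a linear map $L$ from the polynomials of degree at most $2$ in each of
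$t_1,\dots,t_m$ to $V_n^3$. It sends $t_1^{k_1}\cdots t_m^{k_m}$ to the sum of
all $P_{\mathbf s}$ such that
\[ s_j=o_j\ \text{ if } k_j=0 \text{ or } j>m,\qquad
   s_j\in\{u,w\}\ \text{ if } k_j=1,\qquad
   s_j=u\ \text{ if } k_j=2. \]
In particular, $L(1)=D$. For $\mathbf t\in[0,1]^m$, let $X(\mathbf t)$ be the
direct sum of $Y(t_1),\dots,Y(t_m)$ and an identity matrix of size $n-4m$. This
matrix is totally nonnegative, and Lemma~\ref{l:gadget} shows that
\begin{equation}\label{e:eval}
L(p)\bigl(X(\mathbf t)\bigr)=p(\mathbf t),\qquad
\Gamma\bigl(X(\mathbf t)\bigr)=0.
\end{equation}

\begin{proposition}\label{p:encode}
Let $p$ be square-positive and $M\ge6n^5\|L(p)\|$. Then
$L(p)+M\Gamma\in\C_n^3$ if and only if $p\ge0$ on $[0,1]^m$.

If $p$ has integer coefficients and at most three variables in each monomial,
then for $n=4m$ and $M=6n^5\|L(p)\|$ this combination can be written down in
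polynomial time.
\end{proposition}
\begin{proof}
Necessity follows from \eqref{e:eval}. Suppose that $p\ge0$ on the cube, and let
$Y_1,\dots,Y_b$ be totally positive matrices of the sizes of the blocks. For
$j\le m$, let $t_j$ and $q_j$ be the values of $(u+w)/d$ and $u/d$ at $Y_j$. The
number
\[ L(p)(Y_1\oplus\dots\oplus Y_b)\Big/\prod_j o_j(Y_j) \]
is obtained from $p(t_1,\dots,t_m)$ by writing $q_j$ in place of each $t_j^2$.
By Lemma~\ref{l:gadget}, we have $0\le t_j\le1$ and $q_j\ge t_j^2$. As $p$ is
square-positive, this number is at least $p(t_1,\dots,t_m)\ge0$. By continuity,
the hypothesis of Proposition~\ref{p:transfer} holds.

For the last statement, each monomial of $p$ contributes at most $8$ products to
$L(p)$, and $\Gamma$ involves $O(n)$ products.
\end{proof}

Together with Proposition~\ref{p:cube}, this proves Theorem~\ref{t:main}.

\begin{remark}
The problem is also $\forall\R$-complete for immanants that are given as lists
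of permutations with coefficients. No penalty is needed in this case.
Nonnegativity of the $2\times2$ minors gives
\[ [1234]\ge[1324]\ge[2314]\ge[2341]\ge[3241]\ge[4231], \]
as in \cite{dgs}. Since $[1234][4321]=[1324][4231]$, the ratio
$t=[4231]/[1234]$ satisfies $0\le t\le1$ and $[4321]/[1234]\ge t^2$ on totally
positive matrices. Equality holds at the totally nonnegative matrix obtained by
doubling each row and column of
$\left(\begin{smallmatrix}1&t\\1&1\end{smallmatrix}\right)$. So we may encode
$t_1^{k_1}\cdots t_m^{k_m}$ by the permutation whose $j$th diagonal block is
$1234$, $4231$ or $4321$ according as $k_j$ is $0$, $1$ or $2$, and argue as in
Proposition~\ref{p:encode}.
\end{remark}

\section{The cone of valid inequalities}\label{s:cone}

In this section, we use the same encoding to compare $\C_n^3$ with the
polyhedral cone $\C_n^2$.

\begin{theorem}\label{t:shadow}
If $n\ge20$ and $k\ge3$, then $\C_n^k$ is not a spectrahedral shadow. In
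particular, neither is the cone of all totally nonnegative immanants.
\end{theorem}
\begin{proof}
Since $\C_n^3=\C_n^k\cap V_n^3$, it suffices to treat $k=3$. Take $m=5$, and
consider the set of quadratic forms $p$ such that $L(p)+M\Gamma\in\C_n^3$ for
some $M\in\R$.

By \eqref{e:eval} and homogeneity, each such form is nonnegative on
$[0,\infty)^5$. Conversely, a form that is nonnegative there has nonnegative
diagonal coefficients. Hence it is square-positive, and it belongs to the set by
Proposition~\ref{p:encode}. So the cone of Theorem~\ref{t:cop} is a linear image
of a linear preimage of $\C_n^3$.
\end{proof}

We have not determined the least $n$ for which this conclusion holds. As $n$
grows, the dual cones
\[ (\C_n^3)^*=\{\lambda\in(V_n^3)^*:\lambda\ge0\text{ on }\C_n^3\} \]
are universal in the following sense.

\begin{theorem}\label{t:universal}
Let $K\subset\R^k$ be a nonempty compact convex semialgebraic set. Then there
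are an integer $n$ and an exposed face $\Phi$ of $(\C_n^3)^*$ such that $K$ is a
linear image of $\{\lambda\in\Phi:\lambda(D)=1\}$.
\end{theorem}
\begin{proof}
By \cite[Theorem 2.7.2]{bcr}, the set $K$ is a finite union of sets of the form
$\{y:f_{ij}(y)\ge0\text{ for all }j\}$. Thus $y\in K$ if and only if the
polynomial
\[ h(y,z)=\prod_i\sum_j\bigl(f_{ij}(y)-z_{ij}^2\bigr)^2 \]
vanishes for some real $z$. Since $K$ is compact, we may restrict $(y,z)$ to a
box, which we rescale to a unit cube.

Introduce new variables for the monomials of $h$, one multiplication at a time,
using copies of variables so that each product has two distinct factors. The
equation $h=0$ becomes a system of affine equations and equations
$t_l=t_it_j$ with distinct $i,j,l$, in variables $t_1,\dots,t_m\in[0,1]$. Let
$Q$ be the sum of the squares of the differences of their two sides. Then $Q$ is
square-positive, and an affine map $\theta=(\theta_1,\dots,\theta_k)$ sends the
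zero set of $Q$ in $[0,1]^m$ onto $K$.

Let $n=4m$ and
\[ E=L(Q)+\bigl(6n^5\|L(Q)\|+1\bigr)\Gamma . \]
Then $E\in\C_n^3$ by Proposition~\ref{p:encode}. Let $\Phi$ be the face defined
by $\lambda(E)=0$, and map each $\lambda\in\Phi$ with $\lambda(D)=1$ to
\[ y_\lambda=\bigl(\lambda(L(\theta_1)),\dots,\lambda(L(\theta_k))\bigr). \]
By \eqref{e:eval}, evaluation at the matrices $X(\mathbf t)$ with
$Q(\mathbf t)=0$ produces every point of $K$.

Conversely, let $\ell$ be an affine function that is positive on $K$. By
compactness, the square-positive polynomial $\ell\circ\theta+MQ$ is nonnegative
on the cube for all large $M$. If also $M\ge6n^5\|L(\ell\circ\theta)\|$, then
Proposition~\ref{p:encode} gives $L(\ell\circ\theta)+ME\in\C_n^3$. Hence
$\ell(y_\lambda)=\lambda(L(\ell\circ\theta))\ge0$. As $K$ is compact and convex,
it follows that $y_\lambda\in K$.
\end{proof}

\appendix
\section{}\label{s:appendix}

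Hardness of polynomial nonnegativity is known, and the use of repeated squaring
to pass from an equation to a strict inequality is due to Schaefer and
\v{S}tefankovi\v{c} \cite{ss}. We check here that the reduction can be carried
out with square-positive polynomials.

We use the following case of \cite[Theorem 1.1]{jpt}. Suppose that $F$ is an
integer polynomial of degree at most $4$ in $m\ge2$ variables, whose
coefficients are bounded in absolute value by $H\ge6m$. If the minimum of $F$ on
$[0,1]^m$ is positive, then it is at least
\begin{equation}\label{e:jpt}
(16H4^m)^{-m8^m}.
\end{equation}

\begin{proposition}\label{p:cube}
It is $\forall\R$-hard to decide whether a square-positive integer polynomial,
with at most three variables in each monomial, is nonnegative on the unit cube.
\end{proposition}
\begin{proof}
Start with a system as in Theorem~\ref{t:inv}, and substitute $x_i=2t_i$. Write
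each equation $x_ix_j=1$ as $4t_it_j'=1$ and $t_j'=t_j$, with a new variable
$t_j'$. Enforce $t_i\ge1/4$ by the equation $4t_i-4t_i''=1$, with a new variable
$t_i''$. Let $F$ be the sum of the squares of the differences of the two sides
of all these equations. Then $F$ is square-positive, and it has a zero on the
unit cube exactly when the system is solvable. By \eqref{e:jpt}, we can compute
an integer $N\ge1$, bounded by a polynomial in the size of the system, such that
otherwise $F\ge2^{-2^N}$ on the cube.

In new variables $z_0,\dots,z_N,z_0',\dots,z_{N-1}'\in[0,1]$, put
\[ Z=(z_0-\tfrac18)^2+\sum_{i=0}^{N-1}
     \bigl((z_i-z_i')^2+(z_{i+1}-z_iz_i')^2\bigr),\qquad
   G=128^2Z-z_N^2. \]
Then $G$ is a square-positive integer polynomial. Let $\alpha_i=8^{-2^i}$. At
the point where $z_i=z_i'=\alpha_i$, we have $G<0$.

Consider any point of the cube where $G<0$, and let $\eta=\sqrt Z$. Then
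$\eta<z_N/128\le1/128$. We claim that $z_i\le\alpha_i+3\eta$ for all $i$. This
holds for $i=0$, and by induction
\[ z_{i+1}\le z_i(z_i+\eta)+\eta
   \le\alpha_i^2+(7\alpha_i+12\eta+1)\eta\le\alpha_{i+1}+3\eta . \]
Hence $z_N\le2\alpha_N$, and so $G\ge-4\alpha_N^2\ge-2^{-2^N}$.

The polynomials $F$ and $G$ have no common variable. Therefore $F+G$ is
nonnegative on the cube if and only if the system has no solution.
\end{proof}

\end{document}
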